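# Generic Odd Forms in the Exterior Algebra and R-Charge Concentration

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study multiplication by a generic form of odd degree $d\ge 3$ in the exterior algebra on $n$ generators. This operator is the supercharge of the $\mathcal N=2$ Sachdev–Ye–Kitaev model, and its cohomology is conjectured to lie in the degrees $k$ with $|n-2k|\le d$. We prove, for all $n$ and all odd $d\geq 3$, that it lies in the degrees with $|n-2k|<d\,(18n)^{1/3}$. For fixed $d$ this window is narrower than the scale $\sqrt n$ on which the degree fluctuates. As a consequence, the quotient by the form has the Hilbert function predicted by Lundqvist and Nicklasson in all but $O(d\,n^{1/3})$ degrees. The proof converts a cohomology class far from the middle degree into a syzygy of a Veronese module, which is then excluded by a spectral estimate. The conjectured bound $d$ itself is not proved here.

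## 1 Introduction

In supersymmetric quantum mechanics, the states of zero energy are the cohomology of a nilpotent supercharge. The Euler characteristic of this cohomology is usually easy to compute. It is much harder to show that no further states occur in cancelling pairs.

A basic example is the $\mathcal N=2$ Sachdev–Ye–Kitaev (SYK) model of Fu, Gaiotto, Maldacena and Sachdev [9]. Its space of states is the exterior algebra $E$ on $n$ generators, and its R-charge is the degree. The supercharge is multiplication by a generic form $\omega$ of odd degree $d$. We write $H^k(\omega)$ for the cohomology in degree $k$. Numerical work [9, 13] indicates that
$$H^k(\omega)=0\qquad\text{for}\quad |n-2k|>d. \tag{1.1}$$
Chang, Chen, Sia and Yang [3] call this phenomenon R-charge concentration and conjecture it for generic supercharges. It is also the working assumption in [4, Sec. 2.2].

The same question arose earlier in algebra, as the exterior version of Fröberg's problem on generic ideals. Moreno-Socías and Snellman [16] determined the Hilbert series of $E/\omega E$ for even $d$ and made conjectures for odd $d$. Lundqvist and Nicklasson [15] corrected the prediction for odd $d$, proved that the corrected series is a lexicographic lower bound, and asked whether it is attained for $(n,d)\ne(9,3)$. Apart from one coefficient, their question is equivalent to (1.1). They settled it for $d\ge n-3$ and, by computer, for small $n$.

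For fixed $d$ and large $n$, bounds can be obtained from special forms. A sum of disjoint monomials gives a window of width proportional to $n$ (Remark 2.2). For $d=3$ and $n=r^2-1$, the structure form of $\mathfrak{sl}_r$ gives a window of width about $\sqrt n$ [4, Sec. 6.1]. For fixed $d\ge5$ we know of no published bound that is sublinear in $n$.

Our aim is to prove that, for every $n$ and every odd $d\ge3$,
$$H^k(\omega)=0\qquad\text{for}\quad |n-2k|\ \ge\ d\,(18n)^{1/3}. \tag{1.2}$$
This is Theorem 5.3. It falls short of (1.1). However, almost all of $E$ lies at a distance of order $\sqrt n$ from the middle degree. Thus, for fixed $d$, (1.2) proves the conjectured vanishing in charge sectors that make up a fraction $1-O(n^{-1/6})$ of the space of states.

The argument uses no special form. It rests on the following fact. *A cocycle of a generic form persists under every small deformation of the form, whereas the commutator with the form lowers the order of any operator on $E$.* We exploit this in two steps.

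1. We show that the Koszul homology of the space of all $d$-forms vanishes in homological degree $p$ and coefficient degree $m$ when $m^3\ge 18d^2(dp+m)$.
2. We show that a nonzero class in $H^k(\omega)$ with $k<n/2$ forces this Koszul homology to be nonzero for some $p$ and $m$ with $m\ge n-2k$ and $p+m\le n$.

The first step uses the correspondence between Veronese syzygies and matching complexes due to Karaguezian, Reiner and Wachs [14], together with Garland's local spectral method [10]. Laplacians of matching complexes were analysed through the symmetric group by Dong and Wachs [5] in the case $d=2$. Vanishing ranges linear in $m$ were obtained in [1, 2]. The use of unobstructed deformations at a generic point in the second step is in the spirit of the generic vanishing theorem of Green and Lazarsfeld [12].

The plan of the paper is the following. Sec. 2 recalls the elementary properties of $H^k(\omega)$. In Sec. 3 we define two Koszul complexes and compare them with the matching complex. Sec. 4 carries out the first step. In Sec. 5 we carry out the second step, prove (1.2) and compute the Hilbert function outside the window. Sec. 6 describes what remains open. Two standard spectral facts are stated in the Appendix.

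## 2 The Cohomology of an Odd Form

This section fixes notation and collects known facts.

We work over $\mathbb C$. Let $V$ have the basis $\psi_1,\dots,\psi_n$ with $n\geq1$, and put $E=\Lambda V$ and $E_k=\Lambda^kV$. For $a\in E$, let $\int a$ be the coefficient of $\psi_1\cdots\psi_n$ in $a$. Let $d\ge3$ be odd and $\omega\in E_d$. Then $\omega^2=0$, and
$$H^k(\omega)=\operatorname{Ker}(\omega:E_k\to E_{k+d})\,/\,\omega E_{k-d}.$$
The pairing $\int ab$ on $E$ is perfect, and $\int(\omega a)b=(-1)^{\deg a}\int a(\omega b)$. It therefore induces a perfect pairing
$$H^k(\omega)\times H^{n-k}(\omega)\longrightarrow\mathbb C. \tag{2.1}$$

**Definition 2.1.** *The form $\omega$ is generic if, for every $k$, the rank of $\omega:E_k\to E_{k+d}$ is the largest one attained by a form of degree $d$.*

The generic forms are a nonempty Zariski open subset of $E_d$. In particular, a form with independent complex Gaussian coefficients is generic almost surely. A generic form minimizes every $\dim H^k(\omega)$.

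*Remark 2.1.* The subcomplex through $E_k$ has Euler characteristic $\sum_{j\in\mathbb Z}(-1)^j\binom n{k+jd}$. Suppose that $|n-2k|<d$. By the reflection principle, this sum counts the walks with $n$ steps $\pm1$ from $0$ to $2k-n$ that stay strictly between $-d$ and $d$ (see also [4, App. A]). Hence $H^k(\omega)\neq0$ for all $0\le k\le n$ with $|n-2k|<d$.

*Remark 2.2.* The form $\psi_1\cdots\psi_d$ in $d$ variables has no cohomology in degree $0$. Applying the Künneth formula to a sum of $\lfloor n/d\rfloor$ disjoint monomials, we see that a generic form has $H^k(\omega)=0$ for $k<\lfloor n/d\rfloor$.

## 3 The Koszul Complexes

Here we introduce the complexes used in the proof and relate them to one another. Throughout Sec. 3 and Sec. 4, $d\ge3$ is an integer, $p,m\ge0$, and
$$N=dp+m .$$
Terms with a negative index are zero.

### 3.1 Definition

For a finite-dimensional vector space $U$, put $C_{p,m}(U)=\Lambda^p(S^dU)\otimes S^mU$. The Koszul differential $C_{p,m}(U)\to C_{p-1,m+d}(U)$ is
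$$f_1\wedge\dots\wedge f_p\otimes g\ \longmapsto\ \sum_{i=1}^p(-1)^{i-1}f_1\wedge\cdots\widehat{f_i}\cdots\wedge f_p\otimes f_ig .$$
We denote the homology at $C_{p,m}(U)$ by $K_{p,m}(U)$. These spaces are the syzygies of the Veronese modules.

When $d$ is odd there is an exterior counterpart. Put $C^-_{p,m}(V)=S^p(E_d)\otimes E_m$ and
$$\kappa(\alpha_1\cdots\alpha_p\otimes a)=\sum_{i=1}^p\alpha_1\cdots\widehat{\alpha_i}\cdots\alpha_p\otimes\alpha_ia. \tag{3.1}$$
The product to the left of $\otimes$ is taken in the symmetric algebra on the vector space $E_d$, and the product to the right is taken in $E$. Odd forms anticommute, so $\kappa^2=0$. We denote the homology at $C^-_{p,m}(V)$ by $K^-_{p,m}(V)$.

### 3.2 The matching complex

Let $\Omega_{p}$ be the set of sequences $e=(e_1,\dots,e_p)$ of pairwise disjoint $d$-subsets of $\{1,\dots,N\}$. Let $F(e)$ be the set of the $m$ remaining elements. Let $M_{p,m}$ be the space of functions on $\Omega_p$ that are alternating in $e_1,\dots,e_p$. With $N$ fixed, define
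$$(\partial z)(e_2,\dots,e_p)=\sum_{e_1}z(e_1,e_2,\dots,e_p),$$
$$(\partial^*z)(e_0,\dots,e_p)=\sum_{i=0}^p(-1)^iz(e_0,\dots,\widehat{e_i},\dots,e_p).$$

Write $[e_1,\dots,e_p]$ for the alternating function that equals $1$ at $e$ and is supported on the reorderings of $e$. Then
$$\partial[e_1,\dots,e_p]=\sum_i(-1)^{i-1}[e_1,\dots,\widehat{e_i},\dots,e_p].$$
So $\partial$ is the boundary map of an augmented simplicial chain complex, and $\partial^*$ is its adjoint. We denote the homology at $M_{p,m}$ by $\mathcal H_{p,m}$. As a module over the symmetric group $\mathfrak S_N$, it is isomorphic to $\operatorname{Ker}\partial\cap\operatorname{Ker}\partial^*$.

The first isomorphism below is the correspondence of [14]. A subscript $\mathfrak S_N$ denotes coinvariants.

**Proposition 3.1.** *We have $K_{p,m}(U)\cong(\mathcal H_{p,m}\otimes U^{\otimes N})_{\mathfrak S_N}$ as $GL(U)$-modules. If $d$ is odd, then also*
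$$K^-_{p,m}(V)\cong(\mathcal H_{p,m}\otimes\operatorname{sgn}\otimes V^{\otimes N})_{\mathfrak S_N}.$$

*Proof.* The module $M_{p,m}$ is induced from a character of $(\mathfrak S_d\wr\mathfrak S_p)\times\mathfrak S_m$. This character is trivial on $\mathfrak S_d^p\times\mathfrak S_m$ and is the sign on $\mathfrak S_p$. Hence
$$[e_1,\dots,e_p]\otimes u_1\otimes\dots\otimes u_N\ \longmapsto\ u_{e_1}\wedge\dots\wedge u_{e_p}\otimes u_{F(e)},\qquad u_I=\prod_{s\in I}u_s,$$
identifies $(M_{p,m}\otimes U^{\otimes N})_{\mathfrak S_N}$ with $C_{p,m}(U)$. It carries $\partial$ to the Koszul differential.

Let $d$ be odd. After twisting by $\operatorname{sgn}$, the character is the sign on each $\mathfrak S_d$ and on $\mathfrak S_m$, and it is trivial on $\mathfrak S_p$. The coinvariants are then identified with $C^-_{p,m}(V)$ by
$$[e_1,\dots,e_p]\otimes v_1\otimes\dots\otimes v_N\ \longmapsto\ \operatorname{sgn}(\sigma)\,v_{e_1}\cdots v_{e_p}\otimes v_{F(e)}.$$
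Here $\sigma$ is any permutation that lists $e_1,\dots,e_p,F(e)$ in turn, and $v_I$ is the exterior product in the listed order. Moving the block $e_i$ next to $F(e)$ multiplies $\operatorname{sgn}(\sigma)$ by $(-1)^{p-i}$. So $\partial$ is carried to $(-1)^{p-1}\kappa$.

Taking coinvariants is exact in characteristic zero, and both statements follow. ∎

For a partition $\lambda$, let $[\lambda]$ be the irreducible module of the symmetric group, with $[(N)]$ trivial, and let $\mathbb S_\lambda$ be the Schur functor. Suppose that $\lambda$ has at most $\dim U$ rows. By Schur–Weyl duality, $\mathbb S_\lambda U$ occurs in $K_{p,m}(U)$ if and only if $[\lambda]$ occurs in $\mathcal H_{p,m}$.

## 4 Vanishing of the Koszul Homology

We first treat the constituents $[\lambda]$ of $\mathcal H_{p,m}$ with a short first row. We then reduce the general case to this one.

### 4.1 Harmonic chains

**Lemma 4.1.** *Let $m\ge d+3$. If $[\lambda]$ occurs in $\mathcal H_{p,m}$, then*
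$$m(m-1)(m-2)\le(d+3)\bigl(m\lambda_1+(d+1)p\bigr). \tag{4.1}$$

*Proof.* Let $P$ be the space of all functions on $\Omega_p$, with the standard Hermitian product. For $1\le i\le p$ define operators $T_i$ and $J_i$ on $P$ by
$$(T_iz)(e)=\sum_{e'\subset F(e)}z(e_1,\dots,e_{i-1},e',e_{i+1},\dots,e_p),$$
$$(J_iz)(e)=\sum_{\substack{e'\subset e_i\cup F(e)\\ |e'\cap e_i|=d-1}}z(e_1,\dots,e_{i-1},e',e_{i+1},\dots,e_p),$$
where $e'$ runs over $d$-subsets.

Choose $z\neq0$ in the $[\lambda]$-isotypic part of $M_{p,m}$ with $\partial z=\partial^*z=0$. For a $d$-subset $e_0\subset F(e)$, the equation $\partial^*z=0$ reads
$$z(e)=\sum_{i=1}^pz(e_1,\dots,e_{i-1},e_0,e_{i+1},\dots,e_p).$$
Summing over $e_0$, we get
$$\binom md z=\sum_{i=1}^pT_iz. \tag{4.2}$$

**1) Comparison of $T_i$ with $J_i$.** Fix $i$ and all entries of $e$ except $e_i$. Then $z$ becomes a function on the $d$-subsets of a set with $m+d$ elements. This function has sum zero, because $z$ is alternating and $\partial z=0$. In the notation of Fact A.1, it lies in $W_1\oplus\dots\oplus W_d$. On $W_l$ the operators $T_i$ and $J_i+d$ act by the scalars
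$$(-1)^l\binom{m-l}{d-l}\qquad\text{and}\qquad(d-l)(m-l+1).$$

For $2\le l\le d-1$ put $r_l=\binom{m-l-1}{d-l-1}/(d-l)^2$, and let $\rho=r_2$. If $u=d-l\ge2$, then
$$\frac{r_l}{r_{l+1}}=\frac{(m-d+u-1)(u-1)}{u^2}\ge\frac{(u+2)(u-1)}{u^2}\ge1 .$$
Hence $\rho\ge r_l\ge r_{d-1}=1$. We claim that
$$(-1)^l\binom{m-l}{d-l}\le\rho\,\bigl((d-l)(m-l+1)+1\bigr)\qquad(1\le l\le d).$$
For $l=1$ the left side is negative. For $2\le l\le d-1$ its absolute value is $(d-l)(m-l)\,r_l$. For $l=d$ its absolute value is $1$. This proves the claim.

Summing over the fixed entries gives $\langle z,T_iz\rangle\le\rho\,\langle z,(J_i+d+1)z\rangle$. With $J=\sum_iJ_i$, equation (4.2) now yields
$$\binom md\|z\|^2\le\rho\,\bigl(\langle z,Jz\rangle+(d+1)p\,\|z\|^2\bigr). \tag{4.3}$$

**2) A bound for $J$.** Let $e^0\in\Omega_p$ consist of the consecutive blocks of $\{1,\dots,dp\}$. The map $g\mapsto ge^0$ identifies $P$ with the space of functions on $\mathfrak S_N$ that are right invariant under $\mathfrak S_d^p\times\mathfrak S_m$. It preserves the Hermitian product up to a constant factor, and
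$$(Jz)(g)=\sum_{s\le dp<f}z\bigl(g\cdot(s\ f)\bigr).$$
Let the Jucys–Murphy elements $L_f=\sum_{s<f}(s\ f)$ act by right translation. The transpositions in $\mathfrak S_m$ fix $z$, so
$$Jz=\sum_{f=dp+1}^NL_fz-\binom m2z .$$
The representations of $\mathfrak S_N$ are self-dual. Hence the $[\lambda]$-isotypic parts of the regular representation for left and for right translation coincide. On this part each $L_f$ is self-adjoint, and by Fact A.2 its eigenvalues are less than $\lambda_1$. Therefore
$$\langle z,Jz\rangle\le m\lambda_1\|z\|^2. \tag{4.4}$$

Finally,
$$\frac1\rho\binom md=\frac{d-2}{d(d-1)}\,m(m-1)(m-2),$$
and $d(d-1)\le(d+3)(d-2)$ for $d\ge3$. So (4.3) and (4.4) give (4.1). ∎

### 4.2 Removal of the long rows

The first row of $\lambda$ may be too long for (4.1) to be useful. The next lemma discards $h$ rows while lowering $m$ by at most $h(d-1)$.

**Lemma 4.2.** *Suppose that $\mathcal H_{p,m}\ne0$, and let $h\ge0$ be an integer. Then there are $p',m'\geq0$ and a constituent $[\mu]$ of $\mathcal H_{p',m'}$ such that*
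$$p'\le p,\qquad m'\ge m-h(d-1),\qquad\mu_1\le\frac N{h+1}.$$

*Proof.* Let $[\lambda]$ occur in $\mathcal H_{p,m}$, and put $\nu=(\lambda_{h+1},\lambda_{h+2},\dots)$. Then $\nu_1\le N/(h+1)$. Take $U=A\oplus B$ with $\dim A=h$ and $\dim B=N$. By Proposition 3.1, $K_{p,m}(U)$ contains $\mathbb S_\lambda U$. Order a basis of $U$ so that a basis of $A$ comes first and a basis of $B$ follows. The highest weight vector of $\mathbb S_\lambda U$ then generates a copy of $\mathbb S_\nu B$ under $GL(B)$.

Write $S^dU=S^dA\oplus S^dB\oplus R$, where $R$ is spanned by the mixed monomials. The elements with at most $j$ exterior factors from $R$ form a $GL(B)$-stable subcomplex of $C(U)$. The associated graded complex is $\Lambda R\otimes C(A)\otimes C(B)$, with zero differential on $\Lambda R$. Hence every $GL(B)$-constituent of $K_{p,m}(U)$ occurs in a space
$$\Lambda^jR\otimes K_{p'',m''}(A)\otimes K_{p',m'}(B),\qquad j+p''+p'=p,\quad m''+m'=m. \tag{4.5}$$

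Choose such a space containing $\mathbb S_\nu B$. The $GL(B)$-module $\Lambda^jR\otimes K_{p'',m''}(A)$ is a sum of direct summands of tensor powers of $B$. By Pieri's rule, $K_{p',m'}(B)$ therefore has a constituent $\mathbb S_\mu B$ with $\mu\subset\nu$. Thus $[\mu]$ occurs in $\mathcal H_{p',m'}$, and $\mu_1\le\nu_1$.

It remains to prove that $m''\le h(d-1)$. We use the Artinian reduction, as in [7]. Let $a_1,\dots,a_h$ be a basis of $A$, and let $R_0$ be a complement to the span of $a_1^d,\dots,a_h^d$ in $S^dA$. Filter $C(A)$ by the number of exterior factors from $R_0$. The $a_i^d$ form a regular sequence, so the associated graded complex has homology
$$\Lambda R_0\otimes\mathbb C[a_1,\dots,a_h]/(a_1^d,\dots,a_h^d).$$
The second factor vanishes in degrees above $h(d-1)$. Since $K_{p'',m''}(A)\ne0$ in (4.5), we get $m''\le h(d-1)$. ∎

### 4.3 The vanishing range

**Proposition 4.3.** *Let $m\ge1$ and $m^3\ge18d^2(dp+m)$. Then $\mathcal H_{p,m}=0$. In particular, if $d$ is odd, then $K^-_{p,m}(V)=0$ for every $V$.*

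*Proof.* The hypothesis gives $m^2\ge18d^2$, so $m>4d$ and $m\ge13$. Suppose that $\mathcal H_{p,m}\ne0$, and apply Lemma 4.2 with $h=\lfloor m/(3d-3)\rfloor$. Then
$$m'\ge\frac{2m}3\ge d+3,\qquad\mu_1\le\frac{(3d-3)N}m,\qquad\frac{(d+1)p'}{m'}\le\frac{4N}3\cdot\frac3{2m}=\frac{2N}m .$$
Apply Lemma 4.1 to $[\mu]\subset\mathcal H_{p',m'}$ and divide by $m'$. Since $(d+3)(3d-1)\le16d^2/3$ for $d\ge3$, we obtain
$$(m'-1)(m'-2)\le(d+3)(3d-1)\frac Nm\le\frac{16d^2N}{3m}\le\frac8{27}\,m^2 .$$
On the other hand, $m\ge13$ gives
$$(m'-1)(m'-2)\ge\Bigl(\frac23-\frac1{13}\Bigr)\Bigl(\frac23-\frac2{13}\Bigr)m^2=\frac{460}{1521}\,m^2 .$$
As $460/1521>3/10>8/27$, this is a contradiction. The last assertion follows from Proposition 3.1. ∎

## 5 Concentration of the Cohomology

We return to the setting of Sec. 2. Throughout this section $d\geq3$ is odd and $\omega\in E_d$ is generic.

### 5.1 Deformation of cocycles

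Genericity enters only through the following lemma.

**Lemma 5.1.** *Let $x\in E_k$ satisfy $\omega x=0$. There are linear maps $x_p:S^p(E_d)\to E_k$ for $p\ge0$ such that $x_0(1)=x$ and*
$$\omega\,x_p(\alpha_1\cdots\alpha_p)+\sum_{i=1}^p\alpha_i\,x_{p-1}(\alpha_1\cdots\widehat{\alpha_i}\cdots\alpha_p)=0 \tag{5.1}$$
*for all $\alpha_1,\dots,\alpha_p\in E_d$.*

*Proof.* The rank of $\omega+\alpha:E_k\to E_{k+d}$ is maximal at $\alpha=0$, so it is constant for $\alpha$ near $0$. The kernels form a holomorphic vector bundle there. Choose a local section $x(\alpha)$ with $x(0)=x$, and let $x_p$ be its $p$-th derivative at $0$. Differentiating $(\omega+\alpha)x(\alpha)=0$ in the directions $\alpha_1,\dots,\alpha_p$ gives (5.1). ∎

### 5.2 The complex of operators

Let $\mathcal A^t$ be the space of linear operators on $E$ that raise the degree by $t$. We identify an element of $E$ with left multiplication by it. Let $\bar\psi_i$ be the contractions, so that $\bar\psi_i\psi_j+\psi_j\bar\psi_i=\delta_{ij}$. The normally ordered monomials $\psi_I\bar\psi_J$ form a basis of $\operatorname{End}E$. Hence
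$$\mathcal A^t=\bigoplus_{j\ge0}E_{t+j}\otimes\Lambda^jV^*.$$
We call $j$ the *order*.

Define $\delta:\mathcal A^t\to\mathcal A^{t+d}$ by
$$\delta X=\omega X-(-1)^tX\omega .$$
Then $\delta^2=0$, and $\delta(aX)=(-1)^{\deg a}a\,\delta X$ for homogeneous $a\in E$. By the anticommutation relations, $\bar\psi_J\,\omega$ equals $(-1)^{|J|}\omega\bar\psi_J$ plus terms of order less than $|J|$. So *$\delta$ strictly lowers the order*.

Put
$$\mathcal T^t=\bigoplus_{p\ge0}S^p(E_d)\otimes\mathcal A^t=\bigoplus_{p,j\ge0}C^-_{p,t+j}(V)\otimes\Lambda^jV^* .$$
Let $\delta$ act on the factor $\mathcal A^t$, and let $\kappa$ act by (3.1), with $a$ replaced by an operator. Thus $\kappa$ acts on the factor $C^-_{p,t+j}(V)$ and preserves the order. Since $d$ is odd, $\delta\kappa=-\kappa\delta$. Therefore
$$D=\delta+\kappa:\mathcal T^t\to\mathcal T^{t+d}$$
satisfies $D^2=0$.

**Proposition 5.2.** *Let $k<n/2$, and suppose that $H^k(\omega)\ne0$. Then $K^-_{p,m}(V)\ne0$ for some $p\ge0$ and $m$ with*
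$$m\ge n-2k,\qquad p+m\le n. \tag{5.2}$$

*Proof.* Put $t=n-2k$.

**1) A cocycle that is not a coboundary.** By (2.1) there are $x\in E_k$ and $y\in E_{n-k}$ with $\omega x=\omega y=0$ and $\int xy=1$. Define $X_0\in\mathcal A^t$ by
$$X_0(a)=\Bigl(\int ay\Bigr)\,y .$$
Since $\omega y=0$, we have $\omega X_0=X_0\,\omega=0$. Hence $D(1\otimes X_0)=0$.

With the maps $x_p$ of Lemma 5.1, define a linear function $\ell$ on $\mathcal T^t$ by
$$\ell(\alpha_1\cdots\alpha_p\otimes X)=\int x_p(\alpha_1\cdots\alpha_p)\,X(x).$$
Let $X\in\mathcal A^{t-d}$. Since $\omega x=0$, we have $(\delta X)(x)=\omega X(x)$. Moving the odd forms to the left, we find
$$\ell\bigl(D(\alpha_1\cdots\alpha_p\otimes X)\bigr)=(-1)^k\int\Bigl(\omega\,x_p(\alpha_1\cdots\alpha_p)+\sum_i\alpha_i\,x_{p-1}(\alpha_1\cdots\widehat{\alpha_i}\cdots\alpha_p)\Bigr)X(x).$$
This is zero by (5.1). But $\ell(1\otimes X_0)=(\int xy)^2=1$. Hence
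$$1\otimes X_0\notin D\,\mathcal T^{t-d}. \tag{5.3}$$

**2) Reduction of the order.** Suppose that $K^-_{p,m}(V)=0$ for all $p,m$ satisfying (5.2). For $j\ge-1$ put
$$\mathcal F_j=\bigoplus_{\substack{0\le i\le j\\ p+t+i\le n}}C^-_{p,t+i}(V)\otimes\Lambda^iV^*\ \subset\ \mathcal T^t .$$
We show by induction on $j$ that every $c\in\mathcal F_j$ with $Dc=0$ lies in $D\,\mathcal T^{t-d}$. This is clear for $\mathcal F_{-1}=0$.

Let $j\ge0$, and let $c_j$ be the component of $c$ of order $j$. The component of $Dc$ of order $j$ is $\kappa c_j$, so $\kappa c_j=0$. All pairs $(p,t+j)$ occurring in $c_j$ satisfy (5.2). Hence $c_j=\kappa b$ for some
$$b\in\bigoplus_{p+t+j\le n}C^-_{p+1,\,t+j-d}(V)\otimes\Lambda^jV^* .$$
A term of $\delta b$ has symmetric degree $p+1$ and order $i\le j-1$, so that
$$(p+1)+t+i\le p+t+j\le n .$$
Thus $c-Db=(c-c_j)-\delta b$ is a cocycle in $\mathcal F_{j-1}$. This completes the induction.

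Finally, $1\otimes X_0$ lies in $\mathcal F_{n-t}$, because it has $p=0$ and $E_{t+i}=0$ for $t+i>n$. So it is a coboundary, which contradicts (5.3). ∎

### 5.3 The window and the Hilbert function

**Theorem 5.3.** *Let $n\ge1$, let $d\ge3$ be odd, and let $\omega\in E_d$ be generic. Then*
$$H^k(\omega)=0\qquad\text{whenever}\quad|n-2k|\ge d\,(18n)^{1/3}.$$

*Proof.* By (2.1) we may assume that $k<n/2$. If $p$ and $m$ satisfy (5.2), then
$$m^3\ge(n-2k)^3\ge18d^3n\ge18d^2(dp+m).$$
So $K^-_{p,m}(V)=0$ by Proposition 4.3. Proposition 5.2 now gives $H^k(\omega)=0$. ∎

**Corollary 5.4.** *Put $\tau=d\,(18n)^{1/3}$. For generic $\omega$,*
$$\dim(E/\omega E)_k=\begin{cases}\displaystyle\sum_{j\ge0}(-1)^j\binom n{k-jd}&\text{if }\ k\le\dfrac{n-\tau}2+d,\\[3mm] \displaystyle\sum_{j\ge1}(-1)^{j-1}\binom n{k+jd}&\text{if }\ k\ge\dfrac{n+\tau}2.\end{cases}$$

*Proof.* By Theorem 5.3, the sequence
$$\cdots\to E_{k-2d}\to E_{k-d}\to E_k\to(E/\omega E)_k\to0$$
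is exact in the first case. The sequence
$$0\to(E/\omega E)_k\to E_{k+d}\to E_{k+2d}\to\cdots$$
is exact in the second case. Counting dimensions gives the formulae. ∎

These are the values in the lower bound of Lundqvist and Nicklasson [15, Cor. 3.2]. Their bound is therefore attained in all but at most $\tau$ degrees.

*Remark 5.1.* Let $Q$ be multiplication by $\omega$. The kernel of the SYK Hamiltonian $QQ^\dagger+Q^\dagger Q$ on $E_k$ is isomorphic to $H^k(\omega)$. So, almost surely, the Hamiltonian is strictly positive in every sector with $|n-2k|\ge\tau$. There are at most $\tau+1$ other sectors, each of dimension at most $2^n/\sqrt n$. Their share of the space of states tends to zero whenever $d=o(n^{1/6})$.

## 6 Discussion

We have confined the cohomology of a generic odd form to a window of width $O(d\,n^{1/3})$, and have determined the Hilbert function of the quotient outside it. Two problems separate this result from (1.1).

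1. **The exponent.** Proposition 5.2 converts any vanishing range for Veronese syzygies into a window. If $\mathcal H_{p,m}=0$ whenever $m\geq1$ and $m^a\ge C(dp+m)$, then $H^k(\omega)=0$ for $|n-2k|\ge(Cdn)^{1/a}$. The conjectures on Veronese syzygies in [7, 8] suggest that one can take $a=d$, with $C$ depending on $d$.

2. **A window independent of $n$.** This cannot come from the vanishing of $\mathcal H_{p,m}$ alone. For $\dim U=r$, the socle of $\mathbb C[a_1,\dots,a_r]/(a_1^d,\dots,a_r^d)$ gives a nonzero class in $K_{p,m}(U)$ with $m=r(d-1)$ and $p=\binom{r+d-1}d-r$ (compare [7]). Hence $a\le d$. In particular, the exponent in Proposition 4.3 is optimal for $d=3$. To reach (1.1) by the present method, one would have to show that the particular obstructions met in the proof of Proposition 5.2 vanish, although the groups containing them need not.

## A Two Spectral Facts

We state the standard results used in Lemma 4.1.

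**Fact A.1** (the Johnson scheme; [6], [11, Ch. 6]). *Let $m\ge d$. The space of functions on the $d$-subsets of a set with $m+d$ elements is an orthogonal sum $W_0\oplus\dots\oplus W_d$, where $W_0$ consists of the constants. Let*
$$(Tz)(e)=\sum_{e'\cap e=\emptyset}z(e'),\qquad(Jz)(e)=\sum_{|e'\cap e|=d-1}z(e').$$
*On $W_l$, the operator $T$ acts by $(-1)^l\binom{m-l}{d-l}$ and the operator $J$ acts by $(d-l)(m-l)-l$.*

**Fact A.2** (Jucys, Murphy; see [17]). *The module $[\lambda]$ has a basis, indexed by the standard tableaux of shape $\lambda$, in which all $L_f=\sum_{s<f}(s\ f)$ are diagonal. If $f$ stands in row $i$ and column $j$ of the tableau, the eigenvalue of $L_f$ is $j-i$. In particular, every eigenvalue is at most $\lambda_1-1$.*
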